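# Digital Circuits Side by Side

Claude

*Autonomous unpublished manuscript*

## A short proof that the denotational, operational and algebraic semantics agree

## Abstract

Kaye's thesis gives synchronous sequential circuits three semantics and shows that each is sound and complete. We give a short, self-contained proof of this theorem. For the denotational semantics, one formula turns a stream function into a circuit, and closure under feedback follows as a corollary. For the operational semantics, the reductions run a Mealy machine, so Moore's counting argument applies. For the algebraic semantics, we run two equivalent circuits side by side, move the output from one to the other, and discard the circuit that is no longer observed. This needs no additional equations and no translation between state sets. We also correct two details of the original statement.

# 1 Introduction

Digital circuits are designed by wiring small circuits into larger ones, so it matters when one part may be exchanged for another. There are three natural answers: the parts denote the same function on streams, they give the same outputs when executed, or one can be turned into the other by equations. The central theorem of Kaye's thesis [Kay24] says that these answers coincide, even when feedback loops need not pass through a delay. Our aim is to prove it with as little machinery as possible.

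## 1.1 Theories of digital circuits

Lafont presented Boolean circuits by generators and equations [Laf03]. Ghica and Jung added delay and feedback [GJ16], and with Lopez gave an operational semantics [GJL17]. The theorem considered here is due to Ghica, Kaye and Sprunger. It occupies Chapters 4 to 6 of [Kay24], whose numbering we follow, and has since appeared as [GKS26]. Their proofs pass through a category of monotone Mealy machines and establish algebraic completeness by encoding the states of one circuit as states of another. We take from them the definitions, the equations, Mealy form and the reduction strategy, and we reprove every fact about these that we use.

Running two machines on a common input is the standard method of equivalence checking [CBM89]. The closest precedent for our algebraic argument is due to Zhou [Zho09]. He showed that retiming and resynthesis become complete for Boolean circuits when combined with *sweep*, which adds or removes unobserved registers. The outline of adding unobserved state, changing the logic and removing unobserved state is found there. Our contribution is to derive sweep from the equations of [Kay24] and to finish the proof without retiming.

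Related calculi compare machines through a uniformity or simulation principle [BDR24; CVD+25], and rational functions have recently been axiomatised over a different syntax [BLM26].

## 1.2 Contributions

We prove the following; the terms are defined in the sections below.

**Theorem 1.1.** Let $\mathcal I$ be a functionally complete interpretation of a signature $\Sigma$ with values $\mathbf V$.

1. The denotations of circuits are exactly the causal, monotone, finitely specified stream functions. These form a traced PROP $\mathbf{Stream}_{\mathcal I}$.
2. Circuits with $c$ and $d$ delays have the same denotation if and only if they reduce to the same outputs on all input waveforms of length $|\mathbf V|^c+|\mathbf V|^d$.
3. For any choice of normalising equations, two circuits have the same denotation if and only if they are equal modulo the equations $\mathcal E_{\mathcal I}$.

Consequently
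$$\mathbf{Stream}_{\mathcal I}\;\cong\;\mathbf{SCirc}_{\Sigma/\approx_{\mathcal I}}\;\cong\;\mathbf{SCirc}_{\Sigma/\sim_{\mathcal I}}\;\cong\;\mathbf{SCirc}_{\Sigma/\mathcal E_{\mathcal I}}.$$

This is the content of Corollary 4.100 and Theorems 5.39 and 6.27 of [Kay24], with two necessary corrections. Stream functions are not required to preserve $\bot$ (Remark 3.10). The waveform length given in the thesis is valid if the delays of the two circuits are counted together, but fails if they are counted separately (Remark 4.5).

The three parts are proved in Sections 3, 4 and 5. Beyond the axioms of traced categories, the only outside result used is that least fixed points form a trace. The graph rewriting in the second part of the thesis is a separate topic and is not treated.

# 2 Syntax

We write $F;G$ for composition from left to right. A plain equality between circuits holds by the axioms of symmetric traced monoidal categories (STMCs) [JSV96], that is, by redrawing a diagram without changing its connections.

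**Definition 2.1** (Circuits)**.** A *signature* $\Sigma$ consists of a finite set $\mathbf V$ of *values* with a distinguished element $\bot$, and a set of *primitives* with arities and coarities. *Combinational circuits* are built by composition and tensor from identities, symmetries, primitives and the generators
$$\iota\colon0\to1,\qquad \Delta\colon1\to2,\qquad \nabla\colon2\to1,\qquad {!}\colon1\to0,$$
which introduce, fork, join and eliminate wires. The category $\mathbf{SCirc}_\Sigma$ of *circuits* is the free traced PROP on these generators, a *delay* $\delta\colon1\to1$, and a generator $v\colon0\to1$ for each value $v\neq\bot$. The value $\bot$ is read as $\iota$.

Subscripts indicate versions on several wires, and a word $s\in\mathbf V^x$ also stands for the tensor of its values.

**Definition 2.2** (Mealy form)**.** The *register* holding $s\in\mathbf V^x$ is $R_s:=(s\otimes\delta_x);\nabla_x$. For a circuit $C\colon x+m\to x+n$, put
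$$\langle s,C\rangle:=\mathrm{Tr}^x\big((R_s\otimes\mathrm{id}_m);C\big)\colon m\to n.$$
We call $C$ the *core*. If $C$ is combinational, then $\langle s,C\rangle$ is in *Mealy form*.

The axioms of STMCs give
$$A;\langle s,C\rangle;B=\langle s,\,(\mathrm{id}_x\otimes A);C;(\mathrm{id}_x\otimes B)\rangle,\tag{1}$$
$$\langle s,C\rangle\otimes\langle t,D\rangle=\langle st,\,C\boxtimes D\rangle,\tag{2}$$
where $C\boxtimes D$ is $C\otimes D$ with the wires permuted so that the state wires come first.

**Definition 2.3.** For $v\in\mathbf V^x$ let $K_v:=\langle v,\Delta_x\rangle\colon0\to x$. A circuit is *essentially combinational* if it has the form $(K_v\otimes\mathrm{id});C$ with $C$ combinational.

These circuits include the combinational ones. They are closed under composition and tensor, since the sources $K_v$ can be moved to the left.

# 3 Denotational semantics

## 3.1 Interpreting circuits

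**Definition 3.1.** An *interpretation* $\mathcal I$ makes $\mathbf V$ a lattice with least element $\bot$, and assigns to each primitive a $\bot$-preserving monotone function of the appropriate type.

We write $\top$ for the greatest value. Tuples, streams and words of equal length are ordered pointwise. A function $f$ into a product has components $f_0$ and $f_1$.

We use the following standard fact [Tar55; BÉ93; Has97, Thm. 3.1]. *Complete lattices and monotone maps form an STMC under the Cartesian product. The trace of $f\colon X\times A\to X\times B$ sends $a$ to $f_1(\mu(a),a)$, where $\mu(a)$ is the least fixed point of $f_0(-,a)$.* In particular, the monotone maps $(\mathbf V^m)^\omega\to(\mathbf V^n)^\omega$ form a traced PROP.

**Definition 3.2** (Denotation)**.** Let $[\![-]\!]$ be the traced PROP morphism from $\mathbf{SCirc}_\Sigma$ to this PROP given on generators as follows.

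- A primitive applies its function at every tick.
- The generators $\iota,\Delta,\nabla,!$ respectively emit $\bot$, copy, take the join and discard, at every tick.
- The delay sends $\sigma$ to $\bot::\sigma$, and a value $v$ emits $v::\bot^\omega$.

We write $F\approx_{\mathcal I}G$ if $[\![F]\!]=[\![G]\!]$, and call an equation *sound* if its sides are so related.

The thesis reaches this morphism by way of Mealy machines. By freeness, the values on generators determine it.

A circuit *computes* $f\colon\mathbf V^m\to\mathbf V^n$ if its denotation applies $f$ at every tick. Every combinational circuit computes a $\bot$-preserving monotone function.

**Lemma 3.3.** If $C$ computes $f$, then $\langle s,C\rangle$ behaves as the Mealy machine $f$ started in $s$:
$$[\![\langle s,C\rangle]\!](\sigma)(i)=f_1(s_i,\sigma(i)),\qquad\text{where } s_0=s\text{ and } s_{i+1}=f_0(s_i,\sigma(i)).$$

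*Proof.* The register sends $\rho$ to $s::\rho$. The fixed point equation of the loop is therefore $\rho(i)=f_0((s::\rho)(i),\sigma(i))$, whose only solution is $\rho(i)=s_{i+1}$. □

In particular $K_v$ emits $v$ for ever, so every essentially combinational circuit computes a function.

**Definition 3.4.** An interpretation is *functionally complete* if it comes with an essentially combinational circuit $\|f\|$ computing $f$, for each $\bot$-preserving monotone $f\colon\mathbf V^m\to\mathbf V^n$.

We fix such an interpretation from now on.

## 3.2 From circuits to Mealy machines

For a combinational circuit $C\colon k+m\to k+n$, define its iterates by
$$C^0:=(\iota_k\otimes\mathrm{id}_m);C,\qquad C^{j+1}:=\Delta_m;\big((C^j;(\mathrm{id}_k\otimes{!_n}))\otimes\mathrm{id}_m\big);C.$$
Let $\ell$ be the length of the longest chain in $\mathbf V^k$.

**Definition 3.5.** The *Mealy equations* $\mathcal M$ are
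$$\begin{aligned}
(\iota\otimes\mathrm{id}_1);\nabla&=\mathrm{id}_1&&\text{(MUL)}&\qquad \iota;\delta&=\iota&&\text{(BD)}\\
(\mathrm{id}_1\otimes\iota);\nabla&=\mathrm{id}_1&&\text{(MUR)}&\qquad \mathrm{Tr}^k(C)&=C^{\ell+1};({!_k}\otimes\mathrm{id}_n)&&\text{(IF)}
\end{aligned}$$
with $C$ combinational.

**Lemma 3.6.** The equations $\mathcal M$ are sound, and they bring every circuit into Mealy form. The result has one state wire for each delay and one for each value. The wires of the second kind hold $\bot$ after the first tick.

*Proof.* The first three equations are sound by inspection. For (IF), let $C$ compute $f$. Then $C^j$ computes $a\mapsto f(r_j,a)$, where $r_0=\bot$ and $r_{j+1}=f_0(r_j,a)$. This increasing sequence reaches the least fixed point of $f_0(-,a)$ within $\ell$ steps. Since $C$ acts separately at each tick and streams are ordered pointwise, the least fixed point on streams is also computed tick by tick. So (IF) is sound.

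Given a circuit, use (MUL), (BD) and (MUR) to make the replacements
$$\delta\mapsto R_\bot,\qquad v\mapsto\iota;R_v.\tag{3}$$
By yanking, each register $R_v$ equals $\langle v,\mathrm{swap}\rangle$. The axioms of STMCs now gather all the loops on the outside, giving $\langle s,\mathrm{Tr}^k(C)\rangle$ with $C$ combinational. One use of (IF) yields a Mealy form. The last claim holds because the register replacing a value is fed by $\iota$. □

## 3.3 Completeness of the denotational semantics

**Definition 3.7** ([Rut06])**.** A stream function $h$ is *causal* if $h(\sigma)(i)$ depends only on $\sigma(0),\dots,\sigma(i)$. Its *initial output* on a letter $a$ and its *derivative* along a word $w$ are then
$$h[a]:=h(a::\sigma)(0),\qquad h_w(\sigma)(i):=h(w\sigma)(|w|+i).$$
It is *finitely specified* if it has finitely many derivatives.

Thus $h_w[a]$ is the output of $h$ when it reads $a$ after $w$.

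**Theorem 3.8.** A function $h\colon(\mathbf V^m)^\omega\to(\mathbf V^n)^\omega$ is the denotation of a circuit if and only if it is causal, monotone and finitely specified.

*Proof.* Denotations are monotone by definition. By Lemma 3.6 each has the form $[\![\langle s,C\rangle]\!]$ with $C$ combinational. By Lemma 3.3 it is causal, and its derivatives are among the finitely many functions $[\![\langle r,C\rangle]\!]$ with $r\in\mathbf V^x$.

For the converse we may assume $\top\neq\bot$, since otherwise there is only one function of each type. Let $Q$ be the set of derivatives of $h$, and take one state wire for each element of $Q$. Let $e_q\in\mathbf V^Q$ be $\top$ on wire $q$ and $\bot$ elsewhere. Define
$$f(r,a):=\bigsqcup\big\{(e_{q_b},\,q[b])\;\big|\;q\in Q,\ r(q)=\top,\ b\sqsubseteq a\big\}.$$
The set being joined grows with $(r,a)$ and is empty when $r=\bot$. Hence $f$ is monotone and $\bot$-preserving.

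Start this machine in $e_h$. By induction on $w$, after it has read $w$ the wires carrying $\top$ are exactly the $h_u$ with $u\sqsubseteq w$. Its output on the next letter $a$ is therefore
$$\bigsqcup\{h_u[b]\mid ub\sqsubseteq wa\}=h_w[a],$$
because $h$ is monotone. By Lemma 3.3, $[\![\langle e_h,\|f\|\rangle]\!]=h$. □

The machine above is a subset construction in the manner of [RS59]. It plays the role of the order-preserving state encoding of [Kay24, Sec. 4.3.2].

**Corollary 3.9.** The causal, monotone, finitely specified stream functions form a traced PROP $\mathbf{Stream}_{\mathcal I}$, and $\mathbf{SCirc}_{\Sigma/\approx_{\mathcal I}}\cong\mathbf{Stream}_{\mathcal I}$.

*Proof.* They are the image of the traced PROP morphism $[\![-]\!]$, whose kernel is $\approx_{\mathcal I}$. □

No separate argument is needed to show that least fixed points preserve finite specification. This conclusion also holds for every finite lattice, since we may take all $\bot$-preserving monotone functions as primitives.

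**Remark 3.10.** Proposition 4.34 of [Kay24] also asks stream functions to preserve $\bot$. This has to be dropped, as it is in Definition 4.121 there, because a value $v\neq\bot$ sends its only input to $v::\bot^\omega$. Theorem 3.8 realises the $\bot$-preserving functions along with all the others.

# 4 Operational semantics

## 4.1 Productivity

A circuit is executed by first putting it into Mealy form, using the replacements (3) and then (IF). Inputs are then processed by the following rules.

**Definition 4.1.** For combinational $C\colon m\to n$ and $a\in\mathbf V^m$, the *streaming rule* is
$$R_a;C\;\rightsquigarrow\;\big((a;C)\otimes(C;\delta_n)\big);\nabla_n.\tag{Str}$$
The *value rules* are $a;p\rightsquigarrow g(a)$, where $p$ is a primitive, fork, join or eliminator computing $g$.

These rules are sound. If $C$ computes $g$, then $g(\bot)=\bot$, so $a;C$ emits $g(a)::\bot^\omega$. Both sides of (Str) therefore emit $g(a)$ first, and afterwards $g$ of the previous input.

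**Lemma 4.2.** Let $C$ be combinational and compute $f$, and let $f(s,a)=(t,b)$. Then (Str) followed by the value rules gives
$$R_a;\langle s,C\rangle\rightsquigarrow^*\langle t,C\rangle;R_b.$$

*Proof.* The left-hand side equals $\mathrm{Tr}^x(R_{sa};C)$. Streaming creates a copy $sa;C$. As $C$ is acyclic, the value rules consume this copy one generator at a time and, in any order, end at the word $tb$. What remains is $\mathrm{Tr}^x(C;R_{tb})$, which equals $\langle t,C\rangle;R_b$ by sliding and tightening. □

A word of inputs is supplied by a *waveform*, defined by $W_\varepsilon:=\mathrm{id}$ and $W_{aw}:=W_w;R_a$. Repeated use of Lemma 4.2 reduces $W_w;F$ to a circuit $F';W_u$, and we call $u$ the *output* of $F$ on $w$. By Lemmas 3.3 and 3.6, $u$ consists of the first $|w|$ letters of $[\![F]\!](w\sigma)$, for any stream $\sigma$.

## 4.2 Observational equivalence

**Definition 4.3.** Let $F,G\colon m\to n$ have $c$ and $d$ delays, and put $N:=|\mathbf V|^c+|\mathbf V|^d$. We write $F\sim_{\mathcal I}G$ if they have the same output on every waveform of length $N$.

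**Theorem 4.4.** $F\sim_{\mathcal I}G$ if and only if $F\approx_{\mathcal I}G$. The same holds if $N$ is replaced by any larger length.

*Proof.* Outputs are prefixes of denotations, so equal denotations give equal outputs at every length.

For the converse we use Moore's argument [Moo56]. Put both circuits into Mealy form. Let $X$ be the disjoint union of their sets of states in which the wires coming from values hold $\bot$. Then $|X|=N$, and every transition of either machine ends in $X$.

For $p,q\in X$, write $p\equiv_j q$ if they give the same outputs on all words of length $j$. Then $p\equiv_{j+1}q$ holds exactly when, for each letter, their outputs agree and their successors are related by $\equiv_j$. So each relation refines the previous one, and once two consecutive relations coincide, all later ones do too. A partition of $X$ can be properly refined at most $N-1$ times. Hence states related by $\equiv_{N-1}$ agree on all words.

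If $F$ and $G$ agree on words of length $N$, then on each first letter they give the same output and move to states related by $\equiv_{N-1}$. They therefore agree for ever. □

**Remark 4.5.** Definition 5.38 of [Kay24] tests two circuits with at most $c$ delays on waveforms of length $|\mathbf V|^c+1$. If $c$ counts the delays of both circuits together, Theorem 4.4 justifies this test, because $y+z\le yz+1$ for $y,z\geq1$. If $c$ bounds each circuit separately, Theorem 4.4 gives the length $2|\mathbf V|^c$. The next example shows that the shorter length then fails, and that the factor $2$ cannot be lowered in general.

**Example 4.6.** Let $\mathbf V$ consist of $\bot$, $\top$ and $k\geq6$ incomparable values $0,\dots,k-1$. For $p\in\{k-1,k\}$, take a primitive $g_p\colon1\to2$ that sends $\bot$ to $(\bot,\bot)$, sends $\top$ to $(\top,\top)$, and satisfies
$$g_p(i)=\big((i+1)\bmod p,\ o_i\big),$$
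where $o_{k-2}=\top$ and $o_i=\bot$ otherwise. This function is monotone.

The circuit $\langle0,g_p\rangle$ has one delay and emits $\top$ exactly at the ticks congruent to $k-2$ modulo $p$. The two circuits thus agree on their first $2k-3=2|\mathbf V|-7$ outputs and differ on the next. Since $2k-3\geq|\mathbf V|+1$, the shorter test does not separate them. (The outputs are the familiar extremal words for the theorem of Fine and Wilf [FW65].)

A congruence is *adequate* if it is contained in $\approx_{\mathcal I}$. As $\approx_{\mathcal I}$ is itself a congruence, Theorem 4.4 gives the following.

**Corollary 4.7.** The relation $\sim_{\mathcal I}$ is the largest adequate congruence, and $\mathbf{SCirc}_{\Sigma/\approx_{\mathcal I}}\cong\mathbf{SCirc}_{\Sigma/\sim_{\mathcal I}}$.

# 5 Algebraic semantics

## 5.1 The equations

**Definition 5.1.** A set $\mathcal N_{\mathcal I}$ of sound equations is *normalising* if it proves
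$$C=\|f\|\tag{N}$$
whenever $C$ is essentially combinational and computes a $\bot$-preserving function $f$.

This is all that we need from Definition 6.7 of [Kay24]. By (N), any two such circuits computing the same function are provably equal.

For $f\colon\mathbf V^{x+m}\to\mathbf V^{x+n}$, let $S_{f,s}$ be the set of states reachable from $s$. A map $\phi\colon S_{f,s}\to S_{f,s}$ is a *Mealy homomorphism* if
$$f(\phi(r),a)=\big(\phi(f_0(r,a)),\,f_1(r,a)\big)$$
for all $r\in S_{f,s}$ and $a\in\mathbf V^m$.

**Definition 5.2** ([Kay24, Def. 6.26])**.** The set $\mathcal E_{\mathcal I}$ consists of $\mathcal M$, $\mathcal N_{\mathcal I}$ and the following.

- **Restriction.** If $f$ and $g$ agree on $S_{f,s}\times\mathbf V^m$, then
$$\langle s,\|f\|\rangle=\langle s,\|g\|\rangle.\tag{Res}$$
- **Encoding.** If $\mathrm{enc}\colon S_{f,s}\to\mathbf V^y$ and $\mathrm{dec}\colon\mathbf V^y\to S_{f,s}$ compose to a Mealy homomorphism, then
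$$\langle s,\|f\|\rangle=\big\langle s,\ \big((\|\mathrm{enc}_{\mathsf m}\|;\|\mathrm{dec}_{\mathsf m}\|)\otimes\mathrm{id}_m\big);\|f\|\big\rangle.\tag{Enc}$$
Here $\mathrm{enc}_{\mathsf m}\colon\mathbf V^x\to\mathbf V^y$ and $\mathrm{dec}_{\mathsf m}\colon\mathbf V^y\to\mathbf V^x$ extend the given maps, taking at each new point the join of the values below it. They must be monotone and $\bot$-preserving for the right-hand side to be defined.
- **Local laws.** These are the value rules and streaming for primitives, read as equations, together with elementary identities between forks, joins and delays.

We write $=_{\mathcal E}$ for the congruence generated by $\mathcal E_{\mathcal I}$.

The only local law that our completeness proof uses is the value rule
$$v;{!}=\mathrm{id}_0.\tag{E}$$
The proof is unaffected if the others are removed, or replaced by any sound equations.

**Lemma 5.3.** The equations $\mathcal E_{\mathcal I}$ are sound.

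*Proof.* We have already treated $\mathcal M$, streaming and the value rules, and $\mathcal N_{\mathcal I}$ is sound by definition. The identities between forks, joins and delays hold by evaluating both sides. The two sides of (Res) have the same runs.

For (Enc), let $\phi=\mathrm{dec}\circ\mathrm{enc}$. By induction, if the left-hand machine is in state $r$ at tick $i$, then the right-hand machine is in state $\phi^i(r)$. The outputs agree because $\phi$ preserves outputs. □

By (N), we may apply (Res) to any essentially combinational cores that compute $\bot$-preserving functions. We do so without further comment.

## 5.2 Discarding circuits

We show that a circuit without outputs can be deleted. This is easy if its machine can fall into the state $\bot$ and never leave.

**Lemma 5.4.** Let $f\colon\mathbf V^{x+m}\to\mathbf V^x$ be monotone. Suppose that $\bot\in S_{f,s}$ and that $f(\bot,a)=\bot$ for all $a$. Then $\langle s,\|f\|\rangle=_{\mathcal E}{!_m}$.

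*Proof.* There are no outputs, so the constant map to $\bot$ is a Mealy homomorphism on $S_{f,s}$. Apply (Enc) with $\mathrm{enc}$ and $\mathrm{dec}$ constantly $\bot$. The new core computes the constant function $\bot$, and so
$$\begin{aligned}
\langle s,\|f\|\rangle
&=_{\mathcal E}\langle s,\ {!_{x+m}};\iota_x\rangle&&\text{by (Enc) and (N)}\\
&=(\iota_x;R_s;{!_x})\otimes{!_m}&&\text{by sliding}\\
&=_{\mathcal E}(s;{!_x})\otimes{!_m}&&\text{by (BD) and (MUR)}\\
&=_{\mathcal E}{!_m}&&\text{by (E).}\qquad\square
\end{aligned}$$

Any circuit can be brought into this situation by fitting it with an off switch that is never pressed. The point is that (Enc) can be applied to the subcircuit in which the switch is still a free input.

**Proposition 5.5** (Discarding)**.** Every circuit $G\colon m\to0$ satisfies $G=_{\mathcal E}{!_m}$.

*Proof.* By Lemma 3.6 we may assume that $G=\langle s,C\rangle$, with $C$ combinational and computing $g\colon\mathbf V^{x+m}\to\mathbf V^x$. Add a state wire $u$ and an input wire $e$, and define
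$$k(u,r,e,a):=\begin{cases}(\top,g(r,a))&\text{if }u=e=\top,\\ \bot&\text{otherwise.}\end{cases}$$
This function is monotone and $\bot$-preserving. Let $H:=\langle\top s,\|k\|\rangle\colon1+m\to0$. The input $e=\bot$ sends $H$ to the state $\bot$, which it never leaves. By Lemma 5.4, $H=_{\mathcal E}{!_{1+m}}$.

Now hold $e$ at $\top$. By (1) and (2),
$$\begin{aligned}
(K_\top\otimes\mathrm{id}_m);H&=\big\langle\top s,\ (\mathrm{id}_{1+x}\otimes K_\top\otimes\mathrm{id}_m);\|k\|\big\rangle,\\
(K_\top;{!})\otimes G&=\big\langle\top s,\ (\Delta;(\mathrm{id}_1\otimes{!}))\otimes C\big\rangle.
\end{aligned}$$
Both cores are essentially combinational. They compute the $\bot$-preserving functions sending $(u,r,a)$ to $k(u,r,\top,a)$ and to $(u,g(r,a))$. These agree when $u=\top$, which holds in every reachable state, so (Res) equates the two circuits. Since $K_\top;{!}=_{\mathcal E}\mathrm{id}_0$ by (N),
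$$G=_{\mathcal E}(K_\top;{!})\otimes G=_{\mathcal E}(K_\top\otimes\mathrm{id}_m);H=_{\mathcal E}(K_\top;{!})\otimes{!_m}=_{\mathcal E}{!_m}.\qquad\square$$

## 5.3 Completeness of the algebraic semantics

**Theorem 5.6.** For circuits $F,G\colon m\to n$, we have $F=_{\mathcal E}G$ if and only if $F\approx_{\mathcal I}G$.

*Proof.* One direction is Lemma 5.3. For the other, suppose that $F\approx_{\mathcal I}G$ and run the circuits side by side:
$$P:=\Delta_m;(F\otimes G),\qquad \pi_0:=\mathrm{id}_n\otimes{!_n},\qquad \pi_1:={!_n}\otimes\mathrm{id}_n.$$
By Proposition 5.5 and (N),
$$P;\pi_0=\Delta_m;\big(F\otimes(G;{!_n})\big)=_{\mathcal E}\Delta_m;(\mathrm{id}_m\otimes{!_m});F=_{\mathcal E}F,$$
and in the same way $P;\pi_1=_{\mathcal E}G$.

Let $\langle s,C\rangle$ be a Mealy form of $P$. By (1), $P;\pi_i=_{\mathcal E}\langle s,\,C;(\mathrm{id}_x\otimes\pi_i)\rangle$ for $i=0,1$. These two cores have the same next-state function. In a state reached by a word $w$, their outputs on a letter $a$ are $[\![F]\!]_w[a]$ and $[\![G]\!]_w[a]$, which are equal. So (Res) applies, and
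$$F=_{\mathcal E}P;\pi_0=_{\mathcal E}P;\pi_1=_{\mathcal E}G.\qquad\square$$

**Corollary 5.7.** $\mathbf{SCirc}_{\Sigma/\approx_{\mathcal I}}\cong\mathbf{SCirc}_{\Sigma/\mathcal E_{\mathcal I}}$.

Together with Sections 3 and 4, this proves Theorem 1.1.

**Remark 5.8.** The proof of Theorem 6.27 in [Kay24] takes Mealy homomorphisms in both directions between the reachable states of two equivalent circuits. These need not exist. Over the Belnap values, $\langle\mathsf t,\mathrm{NOT}\rangle\colon0\to0$ alternates between two states and has the same denotation as $\mathrm{id}_0$. There is no homomorphism to it from the one-state machine, since neither of its states is fixed. The proof above avoids this step and shows that the equations are complete nonetheless.

## 5.4 Generalised circuits

The thesis also allows wires of any positive width, with *bundlers* to split and combine them. Our proofs apply to this setting as written. Interfaces become words of widths, bundlers count among the combinational generators, and the equations and value rules are taken at every width. In Theorem 4.4, $c$ and $d$ become the total widths of the delays. The wires added in Theorem 3.8 and Proposition 5.5 have width one.

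# 6 Conclusion

## 6.1 Summary of contributions

Once circuits are in Mealy form, each of the three semantics needs one further idea: a subset construction, Moore's bound, and running two circuits side by side. The proof also shows that the equational theory can be reduced. It suffices to keep $\mathcal M$, $\mathcal N_{\mathcal I}$, (Res), (E) and the instances of (Enc) with constant encoders. Alternatively, the last two can be replaced by the discarding law of Proposition 5.5.

## 6.2 Future work

The schema (Res) has a side condition about all reachable states, and we do not know whether local equations can replace it. We have also not determined the best waveform length for particular lattices, such as Belnap's.
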